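# A short proof that quarter-convex disks have optimal lattice coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sriamorn and Xue proved that the translative and lattice covering densities of a quarter-convex disk are equal. This class includes all triangles and convex quadrilaterals. We give a short, self-contained proof. Painting intervals on a line shows that the $N$ translates in a covering can be replaced by $2N$ inscribed rectangles. Moving one rectangle at a time shows that two rectangles per translate is the most efficient distribution. The union of two such rectangles is an L-shape, which tiles the plane by a lattice.

## 1. Introduction

Write $|S|$ for the area of $S$, and let $B$ be the unit disk. A covering of the plane by translates of a convex disk $K$ has *lower density*
$$\liminf_{r\to\infty}\frac{N(r)\,|K|}{|rB|},$$
where $N(r)$ is the number of its members contained in $rB$. Let $\vartheta_T(K)$ be the infimum of this quantity over all such coverings, and $\vartheta_L(K)$ the infimum over lattice coverings $K+\Lambda$. A lattice covering has density $|K|/\det\Lambda$. Clearly $\vartheta_T(K)\le\vartheta_L(K)$.

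A *quarter-convex disk* is a nonsingular affine image of
$$K=\{(x,y):0\le x\le 1,\ 0\le y\le f(x)\},\tag{1}$$
where $f$ is continuous, concave and non-increasing, with $f(0)=1$ and $f(1)\ge0$. (In [7] the function is called "convex", meaning that the region (1) is convex.) For $0\le t\le1$ put
$$R_t=[0,t]\times[0,f(t)]\subseteq K,$$
and let
$$A=\max_{0\le s\le t\le1}|R_s\cup R_t|=\max_{0\le s\le t\le 1}\bigl(sf(s)+(t-s)f(t)\bigr).$$

**Theorem** (Sriamorn–Xue [7]). *For the disk $K$ in (1), and for every nonsingular affine image of it, both $\vartheta_T$ and $\vartheta_L$ equal $|K|/A$.*

### Previous work

Bambah and Rogers conjectured that $\vartheta_T=\vartheta_L$ for every convex disk (see [1]). For centrally symmetric disks this follows from theorems of L. Fejes Tóth [3] and Dowker [2]. Januszewski [4] proved it for triangles, and Sriamorn and Xue [7] for quarter-convex disks. Sriamorn and Wetayawanich [8] adapted the method to multiple coverings by triangles. See [6] for a summary of these results.

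The only earlier proof of the full theorem that I know is that of [7]. It defines a cutting operation on pairs of translates and proves its transitivity properties. It then shows that the cut pieces are stair polygons forming a tiling, and counts their corners. A Dowker-type concavity theorem for inscribed stair polygons and Jensen's inequality bound the total area. A further argument restricts which stair polygons can tile the plane.

### What is new

The theorem and the value $|K|/A$ are due to [7]. The contribution here is the proof, which never cuts the covering into a tiling.

* **Lemma 1** covers the region by $2N$ rectangles that are allowed to overlap. The count is one-dimensional: painting an interval creates at most two new right endpoints. This replaces the cutting operation, its transitivity, the stair-polygon tiling and the corner count (Lemmas 2.4, 2.6, 2.8 and 2.11 in the arXiv version of [7]).
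* **Lemma 2** bounds the area by moving one rectangle at a time. This replaces the extremal function for stair polygons, its concavity (Lemmas 2.9 and 2.10 there) and Jensen's inequality.

Lemma 3 is the classical lattice arrangement of L-shapes, proved here for completeness. No description of the stair polygons that tile is needed. The proof makes no general-position assumption and uses no result from the references.

Some ideas are borrowed. Preferring the translate whose upper boundary is highest comes from [7]. The count in Lemma 1 is of a kind familiar from the study of envelopes of functions [5]. The exchange in Lemma 2 is in the spirit of [2] and [7]. Choosing a minimal coset representative in a quadrant, as in Lemma 3, is a standard device (see [9] and [6]).

## 2. The proof

Let $K$ be as in (1). A *box* of the translate $K+p$ is a rectangle $R_t+p$. Intervals may be open or closed at either end, and may be empty or single points.

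**Lemma 1.** *Let $U$ be the union of $N$ translates of $K$. One can choose at most $2N$ boxes of these translates that cover every point $(x,y)$ with $[x,x+1]\times\{y\}\subseteq U$.*

*Proof.* Number the translates $K_i=K+(a_i,b_i)$ so that $b_1\le\dots\le b_N$. Put
$$g_i(x)=b_i+f(x-a_i)\quad\text{for }x\in D_i=[a_i,a_i+1],$$
and $g_i=-\infty$ elsewhere.

Each difference $g_n-g_i$ is monotone on $D_n$. Indeed, by concavity, $f(z+d)-f(z)$ is non-increasing in $z$ for fixed $d\ge0$. So if $a_i\ge a_n$, the difference is $+\infty$ for $x<a_i$ and non-increasing afterwards. If $a_i<a_n$, it is non-decreasing for $x\le a_i+1$ and $+\infty$ afterwards. Therefore
$$J_n=\{x\in D_n:\ g_n(x)>g_i(x)\text{ for all }i<n\}$$
is an intersection of intervals, and hence an interval.

For $n=1,\dots,N$ in turn, paint $J_n$ with colour $n$, covering any earlier paint. After step $n$, each $x\in D_1\cup\dots\cup D_n$ has a colour $i\le n$, and
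$$g_i(x)=\max_{j\le n}g_j(x).\tag{2}$$
Call a maximal nonempty interval of one colour a *run*. Its *label* is the pair $(i,c)$, where $i$ is its colour and $c\in D_i$ is its right endpoint.

Step $n$ creates at most two new labels. One belongs to $J_n$. The other belongs to the part left of $J_n$ of an old run that meets $J_n$; at most one old run has such a part. Every other surviving piece of an old run keeps its right endpoint. So at most $2N$ labels occur during the whole process. For each such label $(i,c)$, choose the box
$$[a_i,c]\times[b_i,g_i(c)]$$
of $K_i$.

Now suppose that $[x,x+1]\times\{y\}\subseteq U$, and let $n$ be the largest index with $b_n\le y$. This segment is covered by $K_1,\dots,K_n$, so $\max_{j\le n}g_j\ge y$ on $[x,x+1]$. Let $(i,c)$ be the label of the run containing $x$ after step $n$. Then
$$a_i\le x\le c\le a_i+1\le x+1\qquad\text{and}\qquad b_i\le y.$$
By (2), $g_i\ge y$ on the part of the run lying in $[x,c]$. By continuity, $g_i(c)\ge y$. Thus the box chosen for $(i,c)$ contains $(x,y)$. ∎

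**Lemma 2.** *The union of at most $2N$ boxes, taken from $N$ translates of $K$, has area at most $NA$.*

*Proof.* Move each translate back to $K$, together with its boxes. This gives $N$ piles of rectangles of the form $R_t$. Let $\Sigma$ be the sum, over the piles, of the area of the union of the pile. It suffices to show that $\Sigma\le NA$. If every pile has at most two rectangles, this holds by the definition of $A$.

Otherwise, some pile contains three rectangles $R_s,R_t,R_u$ with $s\le t\le u$, and some other pile contains at most one, say $R_z$. (If that pile is empty, take $z=0$ in the area computations, since $|R_0|=0$.)

If $z\le t$, move $R_u$ from the first pile to the second. The first loses area at most $|R_u\setminus R_t|$, and the second gains $|R_u\setminus R_z|$. The gain is at least the loss, because
$$R_z\cap R_u=[0,z]\times[0,f(u)]\subseteq R_t.$$
If $z>t$, move $R_s$ instead, and use $R_s\cap R_z\subseteq R_t$ in the same way.

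In both cases $\Sigma$ does not decrease. A pile with more than two rectangles shrinks, and the receiving pile still has at most two. So after finitely many moves every pile has at most two rectangles. ∎

**Lemma 3.** $\vartheta_L(K)\le |K|/A$.

*Proof.* Let $0<s\le t<1$, $H=f(s)$ and $h=f(t)$. Then $H\ge h\ge 1-t>0$. The vectors
$$v=(t,\,h-H),\qquad w=(s-t,\,H)$$
generate a lattice $\Lambda$ of determinant $sH+(t-s)h=|R_s\cup R_t|$. The linear form $\ell(x,y)=Hx+ty$ satisfies $\ell(v)=th>0$ and $\ell(w)=sH>0$.

Given a coset of $\Lambda$, choose among its points in the quadrant $[0,\infty)^2$ a point $q=(x,y)$ minimizing $\ell$. None of
$$q-v=(x-t,\ y+H-h),\qquad q-w=(x+t-s,\ y-H),\qquad q-v-w=(x-s,\ y-h)$$
lies in the quadrant. Hence $x<t$, $y<H$, and either $x<s$ or $y<h$. So $q\in R_s\cup R_t\subseteq K$.

Every coset therefore meets $K$, which means that $K+\Lambda$ covers the plane. Its density is $|K|/|R_s\cup R_t|$. By continuity, the supremum of $|R_s\cup R_t|$ over $0<s\le t<1$ is $A$. ∎

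**Proof of the Theorem.** Translate the given disk and apply a linear map to bring it to the form (1). Lattices and ratios of areas are preserved. The unit disk in the definition of density becomes an ellipse centred at the origin, which we still call $B$. Choose $\rho>0$ with $K-K\subseteq\rho B$. In particular, $[0,1]\times\{0\}\subseteq\rho B$.

Take any covering of the plane by translates of $K$, and let $r>2\rho$. Every member that meets $(r-\rho)B$ lies in $rB$. So the union $U$ of the $N(r)$ members lying in $rB$ contains $(r-\rho)B$. It follows that $[x,x+1]\times\{y\}\subseteq U$ for every $(x,y)\in(r-2\rho)B$. Lemmas 1 and 2 give
$$(r-2\rho)^2\,|B|\le N(r)\,A,$$
an inequality that is trivial if $N(r)=\infty$. Letting $r\to\infty$ shows that the covering has lower density at least $|K|/A$. Together with Lemma 3, this gives
$$\frac{|K|}{A}\le\vartheta_T(K)\le\vartheta_L(K)\le\frac{|K|}{A}.\qquad∎$$

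## 3. Remarks

**The finite inequality.** The argument also gives the finite bound proved in [7] for squares, with no boundary error: if $N$ translates of the disk (1) cover a closed rectangle $I\times I'$, then $|I\times I'|\le NA$. In Lemma 1, paint $J_n\cap I$ instead of $J_n$. Every run then lies in $I$, and (2) holds there. The last paragraph of that proof, with $I$ in place of $[x,x+1]$, shows that the boxes cover $I\times I'$. Now apply Lemma 2.

**Triangles.** For $f(x)=1-x$, put $\alpha=s$, $\beta=t-s$ and $\gamma=1-t$. Then $\alpha+\beta+\gamma=1$ and $|R_s\cup R_t|=\alpha\beta+\beta\gamma+\gamma\alpha$. So $A=1/3$, and we recover Januszewski's theorem that $\vartheta_T=3/2$ for every triangle.
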